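\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cK}{\mathscr K}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbf Z}
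\newcommand{\GG}{\mathbf G}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\Ga}{\mathbf G_{\mathrm a}}
\newcommand{\BB}{\mathrm B}
\newcommand{\DD}{\mathbf D}
\newcommand{\HH}{\mathrm H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
\newcommand{\sExt}{\mathcal E\!xt}
\newcommand{\sHom}{\mathcal H\!om}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}

\title[The obstruction to duality]
{The obstruction to duality for\\ proper flat commutative group stacks}
\author{Claude}
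\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cG$ be a proper flat finitely presented commutative group stack over an
arbitrary scheme, with co-Lie complex $\ell_\cG$. We construct a canonical
linear map $\beta_\cG\colon\HH^1(\ell_\cG)\to\HH^{-1}(\ell_\cG)$, killed by
$2$, and prove that $\cG$ is dualizable if and only if its diagonal is finite
and $\beta_\cG=0$. Duality is an anti-equivalence on these stacks. This gives
a necessary and sufficient form of Brochard's conjecture, which Dhillon and
Nasserden proved for flat inertia and $2$ invertible.

When the diagonal is finite, the dual is always proper, and the dualizable
locus is a closed subscheme of the base. Locally, its ideal can be any
finitely generated ideal killed by $2$. We also compute $\sExt^2(F,\Gm)$ for
every finite flat commutative group scheme $F$ over any base.
\end{abstract}

\maketitle

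\section{Introduction}

Fix a scheme $S$. A strictly commutative group stack $\cG$ over $S$ has a dual
and an evaluation map,
\[
  \DD(\cG)=\sHom(\cG,\BB\Gm),\qquad e_\cG\colon\cG\To\DD\DD(\cG),
\]
and is called \emph{dualizable} when $e_\cG$ is an isomorphism. Suppose that
$\cG$ is algebraic, proper, flat, and finitely presented. Brochard conjectured
that $\cG$ is dualizable, with proper flat dual, provided that its inertia is
finite and flat and that $2$ is invertible on $S$
\cite[Conjecture~1.1]{Brochard}. He proved this when the coarse space of $\cG$
is cohomologically flat. Dhillon and Nasserden proved the whole conjecture, as
well as its analogue for algebraic spaces over any base
\cite[Theorems~1.1 and~1.4]{DN}. Using a class found by Breen \cite{Breen69},
they also gave a counterexample in characteristic $2$ \cite[\S9]{DN}.

These results do not say which stacks are dualizable. Many stacks in
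characteristic $2$ are, and flatness of inertia is not preserved by duality
\cite[\S4]{DN}. We give the complete answer.

The co-Lie complex $\ell_\cG=e^*L_{\cG/S}$, where $e$ is the zero section, is
perfect of amplitude $[-1,1]$. In Section~\ref{sec:obstruction} we use the
group law to define an $\cO_S$-linear map
\[
  \beta_\cG\colon\HH^1(\ell_\cG)\To\HH^{-1}(\ell_\cG),\qquad 2\beta_\cG=0.
\]
It is a differential in a spectral sequence for the Mac Lane cohomology of
$\ZZ$, and its definition does not involve $\Gm$. Its source is the conormal
module of the inertia. Its target vanishes when $\cG$ is smooth.

\begin{theorem}\label{thm:main}
Let $S$ be any scheme and let $\cG$ be a proper, flat, finitely presented
algebraic commutative group stack over $S$. The following are equivalent:
\begin{enumerate}
\item $\cG$ is dualizable;
\item $e_\cG$ is injective on automorphism sheaves;
\item the diagonal of $\cG$ is finite and $\beta_\cG=0$.
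\end{enumerate}
If they hold, then $\DD(\cG)$ is algebraic, proper, flat, and finitely
presented, and satisfies the same conditions. Thus $\DD$ is an
anti-equivalence of the $2$-category of these stacks with itself.
\end{theorem}

The next theorem describes what happens when $\beta_\cG$ is allowed to be
nonzero.

\begin{theorem}\label{thm:locus}
Let $S$ and $\cG$ be as above, and assume only that the diagonal of $\cG$ is
finite.
\begin{enumerate}
\item $\DD(\cG)$ is algebraic, proper, and finitely presented, with finite
diagonal.
\item There is a quasi-coherent ideal $\fb_\cG\subset\cO_S$ of finite type,
killed by $2$, such that for every $T\to S$ the stack $\cG_T$ is dualizable
if and only if $\fb_\cG\cO_T=0$.
\item If $S$ is affine and $3$ is invertible on $S$, every finitely generated
ideal killed by $2$ has the form $\fb_\cG$.
\end{enumerate}
\end{theorem}

Since any scheme is covered by $S[1/2]$ and $S[1/3]$, part (iii) shows that
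(ii) is locally optimal. The two duality theorems of \cite{DN} are the cases
where $2$ is invertible and where $\cG$ has no inertia. We also obtain the
following, in every characteristic.

\begin{corollary}\label{cor:cases}
A proper flat finitely presented commutative group stack with finite diagonal
is dualizable if it is smooth, or Deligne--Mumford, or dualizable over a
schematically dense open subscheme of the base.
\end{corollary}

For a finite flat commutative group scheme $F$, Breen proved that
$\sExt^2(F,\Gm)=0$ when $2$ is invertible \cite{Breen75}. Our last result
computes this sheaf in general. Let $F_0$ be the restriction of $F$ to the
closed subscheme $2=0$. Write $F_0^{\mathrm D}$ for its Cartier dual,
$V$ for the Verschiebung of $F_0^{\mathrm D}$, and $\omega$ for the conormal
module of the zero section. Put
\[
  M_F=\Coker\bigl(V^*\colon\omega_{F_0^{\mathrm D}}\To
  \operatorname{Frob}^*\omega_{F_0^{\mathrm D}}\bigr),
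\]
regarded as an $\cO_S$-module killed by $2$.

\begin{theorem}\label{thm:ext2}
For every finite locally free commutative group scheme $F$ over any scheme
$S$, there is a natural isomorphism
\[
  \sExt^2(F,\Gm)\simeq\Spec_S\bigl(\Sym_{\cO_S}M_F\bigr).
\]
\end{theorem}

The main step in Theorem~\ref{thm:main} is flatness of the dual. The
obstruction to deforming a point of $\DD(\cG)$ lies in
$\Ext^2(\cG_k,\Ga)$, for $k$ the residue field, and this space is too large
for a dimension count. The map $d\log$ defines a linear map on it which kills
all obstructions when $\beta_\cG=0$. The kernel of that map is small enough
to make $\DD(\cG)$ a relative complete intersection. Properness is then
deduced from biduality on the fibres. The structure theorem of \cite{DN} over
discrete valuation rings is not used.

Several ideas come from earlier work. Cutting down an obstruction space in
this way is modelled on Bloch's semiregularity map \cite{Bloch}, and the count
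of equations is the standard one \cite[\S I.2]{Kollar}. That a co-Lie complex
carries a stable-homotopical action of $\ZZ$, described by Mac Lane's
constructions, goes back to Illusie \cite[Chapters~VI--VII]{Illusie}. Over an
algebraically closed field, the classes in Theorem~\ref{thm:ext2} correspond
to the $R$-matrices $1+d\otimes d$ in the classification of Etingof and Gelaki
\cite{EG}. The passage from fibres and valuation rings to a general base
follows the plan of \cite{Brochard,DN}.

Section~\ref{sec:background} collects background. The obstruction is
constructed in Section~\ref{sec:obstruction} and studied over a field in
Section~\ref{sec:field}. Section~\ref{sec:dual} proves flatness and
properness, and Section~\ref{sec:global} completes the duality theorem.
Theorem~\ref{thm:ext2} is proved in Section~\ref{sec:ext2}, and
Section~\ref{sec:examples} gives the examples needed for
Theorem~\ref{thm:locus}(iii).

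\section{Commutative group stacks and duality}\label{sec:background}

Sheaves and Ext groups are taken on the big fppf site, and all groups are
commutative. Derived categories are regarded as $\infty$-categories. The
symbol $\GG$ stands for either $\Ga$ or $\Gm$.

\subsection{Exact sequences and the dual}

We identify a group stack $\cG$ with a complex of sheaves in degrees $[-1,0]$
\cite[Theorem~2.5]{Brochard}. Then
$\DD(\cG)=\tau_{\le0}\mathbf R\sHom(\cG,\Gm[1])$. In particular, the
isomorphism classes in $\DD(\cG)(R)$ form the group $\Ext^1_R(\cG,\Gm)$.
A sequence $0\to\cA\to\cB\to\cC\to0$ is exact if $\cB\to\cC$ is an epimorphism
with kernel $\cA$. In that case $\DD(\cC)$ is the kernel of
$\DD(\cB)\to\DD(\cA)$. The basic example is
\begin{equation}\label{eq:canonical}
  0\To\BB H\To\cG\To P\To0,\qquad H=\HH^{-1}(\cG),\quad P=\HH^0(\cG).
\end{equation}

\begin{lemma}\label{lem:extension}
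Let $0\to\cA\to\cB\to\cC\to0$ be exact, with $\cA$ and $\cC$ dualizable. If
$\DD(\cB)\to\DD(\cA)$ is an epimorphism, then $\cB$ is dualizable.
\end{lemma}

\begin{proof}
The dual sequence is exact, so $\DD\DD(\cA)$ is the kernel of
$\DD\DD(\cB)\to\DD\DD(\cC)$. The latter is an epimorphism because
$\cB\to\cC\simeq\DD\DD(\cC)$ factors through it. Apply the five lemma.
\end{proof}

\subsection{Representability and vanishing}

We quote the following results.

\begin{theorem}[{\cite[Theorem~3.14]{Brochard}; see \cite[Theorem~2.4]{DN}}]
\label{thm:brochard}
If $\cG$ is algebraic, proper, flat, and finitely presented, then $\DD(\cG)$
is algebraic and finitely presented, with affine diagonal and proper fibres.
Its formation commutes with base change.
\end{theorem}

\begin{proposition}\label{prop:vanishing}
Let $F$ be a finite locally free group scheme and $A$ an abelian scheme.
\begin{enumerate}
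\item $\sExt^1(F,\Gm)=0$. If $2$ is invertible, then $\sExt^2(F,\Gm)=0$.
\item $\sHom(A,\GG)=\sExt^2(A,\GG)=0$, while $\sExt^1(A,\Gm)=A^\vee$ and
$\sExt^1(A,\Ga)=\Lie A^\vee$.
\end{enumerate}
\end{proposition}

See \cite{Breen75} and \cite[\S11]{Brochard} for (i), and
\cite[Theorems~A and~B]{RR} for (ii). It follows that
$\DD(F)=\BB F^{\mathrm D}$, $\DD(\BB F)=F^{\mathrm D}$, and $\DD(A)=A^\vee$.
By Cartier duality and the duality of abelian schemes, $F$, $\BB F$, and $A$
are dualizable. Over an algebraically closed field $k$, (ii) also gives
$\Ext^2_k(A,\GG)=0$.

\subsection{Cochains}

The Breen--Deligne resolution is a functorial resolution of an abelian group
$\Lambda$ by finite sums of groups $\ZZ[\Lambda^s]$. We take one beginning with
\[
  \ZZ[\Lambda^3]\oplus\ZZ[\Lambda^2]\To\ZZ[\Lambda^2]\To\ZZ[\Lambda],
\]
with the differentials listed in \cite[\S2]{RR}. A $2$-cochain is then a pair
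$(\alpha(x,y,z),c(x,y))$. Written multiplicatively, its coboundary has the
five components
\begin{gather}
  \frac{\alpha(x+y,z,w)\,\alpha(x,y,z+w)}
       {\alpha(x,y+z,w)\,\alpha(x,y,z)\,\alpha(y,z,w)},\label{eq:pentagon}\\
  \frac{\alpha(x,z,y)\,c(x+y,z)}{\alpha(x,y,z)\,\alpha(z,x,y)\,c(x,z)\,c(y,z)},
  \qquad
  \frac{\alpha(x,y,z)\,\alpha(y,z,x)\,c(x,y+z)}{\alpha(y,x,z)\,c(x,y)\,c(x,z)},
  \label{eq:hexagon}\\
  c(x,y)\,c(y,x),\qquad c(x,x).\label{eq:symmetry}
\end{gather}
The coboundary of a $1$-cochain $h(x,y)$ consists of its Hochschild coboundary
and $c=h(x,y)/h(y,x)$.

\begin{lemma}\label{lem:cochains}
Let $F$ be a finite locally free group scheme over a ring $R$.
\begin{enumerate}
\item $\sExt^2(F,\Gm)$ is a quasi-compact algebraic space, locally of finite
presentation over $R$. If $R$ is Artinian local with algebraically closed
residue field, its group of $R$-points is $\Ext^2_R(F,\Gm)$.
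\item If $R=k$ is an algebraically closed field, the Lie algebra of this group
space is $\Ext^2_k(F,\Ga)$, and $\dim\Hom(F,\Ga)=\dim\Ext^1_k(F,\Ga)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The higher direct images of $\Gm$ under a finite morphism vanish. Hence
$\mathbf R\sHom(F,\Gm)$ is the complex $C^\bullet$ of cochains, whose terms
are products of the smooth affine groups $\operatorname{Res}_{F^s/R}\Gm$. Let
$Z^i\subset C^i$ be the cocycles. Proposition~\ref{prop:vanishing}(i) gives
$Z^1=C^0/F^{\mathrm D}$, so $Z^1$ is smooth of the same dimension as $C^0$.
Thus $C^1/Z^1$ is a smooth group space acting freely on $Z^2$, and the
quotient $\sExt^2(F,\Gm)$ is an algebraic space as stated.

Over an Artinian ring as in (i), torsors under smooth groups are trivial. The
points of the quotient are therefore $H^2(C^\bullet(R))=\Ext^2_R(F,\Gm)$.
The complex $\Lie C^\bullet$ computes $\Ext^*_k(F,\Ga)$, so taking $R=k$ and
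$R=k[\epsilon]$ gives the first claim in (ii). Finally, $\Hom(F,\Ga)$ and
$\Ext^1_k(F,\Ga)$ are the kernel and cokernel of $\Lie C^0\to\Lie Z^1$, a map
between spaces of equal dimension.
\end{proof}

In characteristic $2$, let $\varepsilon_t\in\Ext^2(\alpha_2,\GG)$ be the class
of the cocycle $(1,1+txy)$ if $\GG=\Gm$, and of $(0,txy)$ if $\GG=\Ga$.

\begin{lemma}\label{lem:detection}
Let $P$ be a proper group scheme over an algebraically closed field $k$, and
let $\xi\in\Ext^2_k(P,\GG)$ be nonzero. Then $k$ has characteristic $2$, and
there are a closed subgroup $P'\subset P$, an epimorphism
$a\colon P'\to\alpha_2$, and $t\in k^\times$ with
$\xi|_{P'}=a^*\varepsilon_t$.
\end{lemma}

\begin{proof}
Filter $P$ by subgroups whose successive quotients are abelian varieties or
simple finite groups. Let $P'$ be the first subgroup on which $\xi$ is
nonzero. Then $\xi|_{P'}$ comes from a nonzero class on the last quotient $F$
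of $P'$. By Proposition~\ref{prop:vanishing} and Lemma~\ref{lem:cochains},
$F$ is finite and $k$ has characteristic $2$. Also $F$ is not constant, since
$\Ext^2_k(\ZZ/n,\GG)=0$. So $F=\Spec k[x]/(x^2)$ with group law $x+y+bxy$,
where $b=0$ for $\alpha_2$ and $b=1$ for $\mu_2$.

Represent the class by a cocycle $(\alpha,c)$. By \eqref{eq:pentagon},
$\alpha$ is a Hochschild cocycle, so we may assume that it is normalized. Then
\eqref{eq:hexagon} shows that $c$ is normalized too. For $\GG=\Gm$ this means
$\alpha=1+sxyz$ and $c=1+txy$. Now \eqref{eq:hexagon} gives $s=tb$, and
\eqref{eq:pentagon} gives $sb=0$. Hence $s=0$. Since the class is nonzero,
$t\neq0$, and so $b=0$. The calculation for $\Ga$ is the same.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

\subsection{Construction}

Let $\cG$ be a flat finitely presented algebraic group stack over a ring $R$.
Its geometric fibres are gerbes over group schemes of finite type. Gerbes are
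smooth morphisms, and such group schemes are local complete intersections
\cite[Expos\'e~VII$_B$, 5.5.1]{SGA3}. Thus $\cG$ is syntomic over $R$, and
$\ell_\cG$ is perfect of amplitude $[-1,1]$. It commutes with base change and
takes products to direct sums. With $H=\HH^{-1}(\cG)$, we have
\[
  \HH^1(\ell_\cG)=\omega_H,\qquad\text{and we put}\qquad
  n_\cG=\HH^{-1}(\ell_\cG).
\]
Indeed, the cotangent complex of $e\colon\Spec R\to\cG$ is $\ell_\cG[1]$, and
the base change of $e$ along itself is $H\to\Spec R$.

Let $\mathsf L$ be the category of finitely generated free abelian groups.
Let $\cF$ be the abelian category of all functors
$\mathsf L\to\mathrm{Ab}$, and let $I\in\cF$ be the inclusion. Its derived
category is the category of functors $\mathsf L\to D(\ZZ)$. The
Breen--Deligne resolution is a projective resolution of $I$. For an abelian
group $M$, the groups $\Ext^a_\cF(I,I\otimes M)$ are the Mac Lane cohomology
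of $\ZZ$ with coefficients in $M$ \cite{JP}. Their known values \cite{FP}
are, naturally in $M$,
\begin{equation}\label{eq:maclane}
  \Ext^a_\cF(I,I\otimes M)=M,\ 0,\ 0,\ {}_2M\qquad\text{for }a=0,1,2,3,
\end{equation}
where ${}_2M$ is the kernel of $2$ on $M$.

For $\Lambda\in\mathsf L$, put $\cG^\Lambda=\sHom(\Lambda,\cG)$. This is a
power of $\cG$, and is a contravariant functor from $\mathsf L$ to pointed
stacks. So $\Lambda\mapsto\ell_{\cG^\Lambda}$ is an object
$\ell_{\cG^\bullet}$ of $D(\cF)$. Its cohomology functors are additive, and
hence equal to $I\otimes\HH^b(\ell_\cG)$. We obtain a spectral sequence
\[
  E_2^{a,b}=\Ext^a_\cF\bigl(I,I\otimes\HH^b(\ell_\cG)\bigr)
  \ \Longrightarrow\ \Phi^{a+b}(\cG):=\Ext^{a+b}_\cF(I,\ell_{\cG^\bullet}).
\]
By \eqref{eq:maclane}, the only terms of total degree $1$ and $2$ are
$E_2^{0,1}=\omega_H$ and $E_2^{3,-1}={}_2n_\cG$.

\begin{definition}
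The \emph{obstruction} $\beta_\cG\colon\omega_H\to{}_2n_\cG\subset n_\cG$ is
the differential $d_3\colon E_3^{0,1}\to E_3^{3,-1}$.
\end{definition}

It is $R$-linear, because $R$ acts on $\ell_{\cG^\bullet}$, and it is natural
for homomorphisms of group stacks. There is a natural exact sequence
\begin{equation}\label{eq:phi}
  0\To\Phi^1(\cG)\To\omega_H\xrightarrow{\ \beta_\cG\ }{}_2n_\cG
  \To\Phi^2(\cG)\To0.
\end{equation}

\begin{lemma}\label{lem:ideal}
There is a finitely generated ideal $\fb_\cG\subset R$, killed by $2$, such
that for every $R$-algebra $R'$ one has $\beta_{\cG_{R'}}=0$ if and only if
$\fb_\cG R'=0$.
\end{lemma}

\begin{proof}
Represent $\ell_\cG$ by a complex $E^{-1}\to E^0\to E^1$ of finite projective
modules, and consider the composite
\begin{equation}\label{eq:matrix}
  E^1\twoheadrightarrow\omega_H\xrightarrow{\ \beta_\cG\ }n_\cG
  \hookrightarrow E^{-1}.
\end{equation}
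The map $\ell_{\cG^\bullet}\to\ell_{\cG_{R'}^\bullet}$ induces a map of
spectral sequences. So the corresponding composite for $\cG_{R'}$ is the base
change of \eqref{eq:matrix}. Take for $\fb_\cG$ the ideal of its matrix
entries.
\end{proof}

By this compatibility, $\beta_\cG$ and $\fb_\cG$ glue over an arbitrary base
scheme.

\subsection{The logarithmic derivative}

A \emph{small extension} is a surjection $R\to R'$ of Artinian local rings
whose kernel is killed by the maximal ideal.

\begin{proposition}\label{prop:theta}
Suppose that $\cG$ has affine diagonal. There are homomorphisms
\[
  \theta\colon\Ext^i_R(\cG,\Gm)\To\Phi^i(\cG),\qquad
  \theta^+\colon\Ext^i_R(\cG,\Ga)\To\Phi^i(\cG),
\]
natural in $\cG$, with $\theta^+$ linear over $R$. For a small extension
$R\to R'$ with kernel $\fa$ and residue field $k$, they give a commutative
diagram with exact rows
\[
\setlength{\arraycolsep}{2pt}
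\begin{array}{ccccccccc}
\Ext^1_R(\cG,\Gm)&\to&\Ext^1_{R'}(\cG,\Gm)&\to&\Ext^2_k(\cG,\Ga)\otimes\fa
&\to&\Ext^2_R(\cG,\Gm)&\to&\Ext^2_{R'}(\cG,\Gm)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\Phi^1(\cG)&\to&\Phi^1(\cG_{R'})&\xrightarrow{\partial}&
\Phi^2(\cG_k)\otimes\fa&\to&\Phi^2(\cG)&\to&\Phi^2(\cG_{R'}).
\end{array}
\]
If $\beta_\cG=0$, then $\partial=0$.
\end{proposition}

\begin{proof}
A connective complex $M$ of abelian groups is the coend
$\int^{\Lambda\in\mathsf L}\ZZ[\operatorname{Map}(\Lambda,M)]\otimes\Lambda$.
This holds for $M\in\mathsf L$ by Yoneda's lemma, and both sides commute with
sifted colimits. Sheafifying and applying $\RHom(-,\GG)$ gives
\begin{equation}\label{eq:coend}
  \RHom_R(\cG,\GG)\simeq\RHom_\cF\bigl(I,\RG(\cG^\bullet,\GG)\bigr).
\end{equation}
It therefore suffices to construct maps $\RG(\cX,\GG)\to e^*L_{\cX/R}$,
natural in the pointed quasi-compact syntomic stack $\cX$ with affine
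diagonal, and compatible with small extensions.

Let $B$ be a syntomic $R$-algebra. Let $Q$ be the polynomial algebra on the
set $B$, localized at the elements whose image in $B$ is a unit, and let
$J=\Ker(Q\to B)$. Then $L_{B/R}$ is the complex
$[J/J^2\to\Omega_{Q/R}\otimes B]$ of projective $B$-modules. There are maps of
complexes, functorial in $B$,
\begin{equation}\label{eq:dlog}
  B\simeq[J\to Q]\xrightarrow{\ d\ }L_{B/R},\qquad
  B^\times\simeq[1+J\to Q^\times]\xrightarrow{\ d\log\ }L_{B/R}.
\end{equation}
In degree $-1$ they send $j$, respectively $1+j$, to the class of $j$. Any
other functorial presentation of this kind gives the same maps, as one sees by
comparing both presentations with their localized tensor product.

Take hypercohomology over $\cX$ on the \'etale site of affine syntomic
$R$-schemes. This can be computed from the \v Cech nerve of a smooth affine
cover. The sources in \eqref{eq:dlog} give $\RG(\cX,\GG)$. The target gives
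$\RG(\cX,L_{\cX/R})$, by flat descent for the cotangent complex
\cite[Theorem~3.1]{BMS}, \cite[\S2.1]{KP}. Restriction to the base point
yields the required maps.

For a small extension, reduction modulo $\fa$ is termwise surjective on the
source and target of $d\log$. As $B$, $J$, and $J/J^2$ are flat over $R$, the
kernels are
\[
  [1+\fa J\to1+\fa Q]\simeq[J_k\to Q_k]\otimes_k\fa
  \qquad\text{and}\qquad L_{B_k/k}\otimes_k\fa .
\]
The induced map between them is $d\otimes1$, since $d\log(1+aq)=a\,dq$ for
$a\in\fa$. This is a functorial morphism of short exact sequences of
complexes, and \eqref{eq:coend} turns it into the stated diagram.

If $\beta_\cG=0$, then also $\beta_{\cG_{R'}}=0$. By \eqref{eq:phi}, the first
map in the bottom row is the surjection $\omega_H\to\omega_H\otimes R'$. Hence
$\partial=0$.
\end{proof}

\subsection{Detecting second extensions}

For a group scheme $P$, the inertia is trivial, so $\beta_P=0$ and
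$\Phi^2(P)={}_2n_P$.

\begin{proposition}\label{prop:injective}
Let $P$ be a proper group scheme over an algebraically closed field $k$. Then
$\theta^+$ is injective on $\Ext^2_k(P,\Ga)$. For every finite local
$k$-algebra $R$, the map $\theta$ is injective on $\Ext^2_R(P_R,\Gm)$.
\end{proposition}

\begin{proof}
First take $R=k$. For an epimorphism $a\colon P'\to\alpha_2$, the triangle
$\ell_{\alpha_2}\to\ell_{P'}\to\ell_{\Ker a}$ shows that
$n_{\alpha_2}\to n_{P'}$ is injective. By Lemma~\ref{lem:detection}, it is
enough to prove that $\varepsilon_t$ has nonzero image when $t\neq0$.

Use the functorial embedding $\alpha_2^\Lambda\subset\Ga^\Lambda$. Let
$(Q,\fm)$ be the local ring of $\Ga^\Lambda$ at the origin, and let $J$ be the
ideal generated by the squares of the coordinates. Then
$\ell_{\alpha_2^\Lambda}=[J/\fm J\to\fm/\fm^2]$, with zero differential. By
\eqref{eq:dlog}, $\theta$ is, up to sign, the connecting map into
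$\Ext^3_\cF(I,J/\fm J)$ for the exact sequence of functors
\[
  0\To J/\fm J\To(Q/\fm J)^\times\To(Q/J)^\times\To0.
\]
Lift the cocycle $(1,1+txy)$ by the same formula. Since $x^2y^2\in\fm J$, the
components \eqref{eq:symmetry} of its coboundary are $0$ and $tx^2$ in
$J/\fm J$. On the other hand, a $2$-cochain with values in $J/\fm J$ has
$c=ux^2+vy^2$ for some $u,v\in k$. The components \eqref{eq:symmetry} of its
coboundary are
\[
  (u+v)(x^2+y^2)\qquad\text{and}\qquad(u+v)x^2.
\]
If the first is zero, so is the second. Hence $\theta(\varepsilon_t)\neq0$.
The same computation with $Q/\fm J$ and $(0,txy)$ treats $\theta^+$.

For general $R$, use induction on the length and the diagram of
Proposition~\ref{prop:theta}. Since $\partial=0$, the map
$\Phi^2(P)\otimes\fa\to\Phi^2(P_R)$ is injective, and a diagram chase gives
the induction step.
\end{proof}

\section{Duality over a field}\label{sec:field}

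\begin{theorem}\label{thm:field}
Let $\cG$ be a proper algebraic group stack with finite diagonal over an
algebraically closed field $k$, and suppose that $\beta_\cG=0$. Let $H$ and
$P$ be as in \eqref{eq:canonical}, and put $g=\dim P$.
\begin{enumerate}
\item The map $\DD(\cG)\to H^{\mathrm D}$ is an epimorphism, $\cG$ is
dualizable, and $\DD(\cG)$ has pure dimension $g$.
\item If $W$ is the kernel of $\theta^+$ on $\Ext^2_k(\cG,\Ga)$, then
\[
  \dim\Ext^1_k(\cG,\Ga)-\dim\Hom(\cG,\Ga)-\dim W\ \ge\ g.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The group $P$ is a proper group scheme. Multiplication by an integer killing
$P/P^0_{\mathrm{red}}$ gives an exact sequence
\begin{equation}\label{eq:isogeny}
  0\To E\To P\To A\To0
\end{equation}
with $E$ finite and $A=P^0_{\mathrm{red}}$ an abelian variety. The map
$\DD(P)\to\DD(E)=\BB E^{\mathrm D}$ is automatically an epimorphism, and its
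kernel is $A^\vee$. So $\DD(P)$ has pure dimension $g$, and $P$ is dualizable
by Lemma~\ref{lem:extension}.

Let $R$ be a finite local $k$-algebra. Since $\BB H$ is smooth, the triangle
$\ell_P\to\ell_\cG\to\ell_{\BB H}$ gives $n_{P_R}\simeq n_{\cG_R}$. As
$\beta_{\cG_R}=0$, the sequence \eqref{eq:phi} gives
\begin{equation}\label{eq:phi-iso}
  \Phi^2(P_R)\xrightarrow{\ \sim\ }\Phi^2(\cG_R).
\end{equation}
Proposition~\ref{prop:injective} and the naturality of $\theta$ now show that
the last map in the exact sequence
\[
  \Ext^1_R(\cG,\Gm)\To H^{\mathrm D}(R)\To\Ext^2_R(P,\Gm)\To\Ext^2_R(\cG,\Gm)
\]
is injective. So the first map is surjective. Applying this to the local
rings of the finite scheme $H^{\mathrm D}$, we see that
$\DD(\cG)\to H^{\mathrm D}$ is an epimorphism. Its kernel is $\DD(P)$, which
gives the dimension. Lemma~\ref{lem:extension} proves dualizability.

For (ii), write $\mathrm E^i(-)=\Ext^i_k(-,\Ga)$ and $e^i=\dim\mathrm E^i$.
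We have $\mathrm E^0(\cG)=\mathrm E^0(P)$ and an exact sequence
\[
  0\to\mathrm E^1(P)\to\mathrm E^1(\cG)\to\mathrm E^0(H)\to\mathrm E^2(P)
  \to\mathrm E^2(\cG)\to\mathrm E^1(H).
\]
By \eqref{eq:phi-iso} and Proposition~\ref{prop:injective}, $\mathrm E^2(P)$
embeds in $\mathrm E^2(\cG)$ and meets $W$ trivially. Therefore
$e^1(\cG)=e^1(P)+e^0(H)$. Moreover $\dim W\le e^1(H)=e^0(H)$, by
Lemma~\ref{lem:cochains}(ii). The left side of (ii) is thus at least
$e^1(P)-e^0(P)$. Since $\mathrm E^0(A)=\mathrm E^2(A)=0$, the sequence
\eqref{eq:isogeny} gives
\[
  e^1(P)-e^0(P)=e^1(A)+e^1(E)-e^0(E)=g.\qedhere
\]
\end{proof}

\section{Flatness and properness of the dual}\label{sec:dual}

In this section $S$ is noetherian, $\cG$ is a proper flat algebraic group
stack over $S$ with finite diagonal, and $\cX=\DD(\cG)$.

\subsection{Flatness}

\begin{proposition}\label{prop:flat}
If $\beta_\cG=0$, then $\cX$ is flat over $S$.
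\end{proposition}

\begin{proof}
After a faithfully flat local base change, we may assume that $S=\Spec R$ with
$R$ complete local and its residue field $k$ algebraically closed. Let
$U\to\cX$ be a smooth chart, of relative dimension $r$ at a point $u\in U(k)$.
It suffices to show that the completed local ring $O$ of $U$ at $u$ is flat
over $R$. Write
\[
  O=Q/\fc,\qquad Q=R[[x_1,\dots,x_n]],\qquad n=\dim T_uU_k.
\]
If $\fq$ is the maximal ideal of $Q$, then $\fc\subset\fq^2+\fm_RQ$.

The first-order deformations and infinitesimal automorphisms of a point of
$\cX_k$ are $\Ext^1_k(\cG_k,\Ga)$ and $\Hom(\cG_k,\Ga)$. Therefore
$n=r+\dim\Ext^1_k(\cG_k,\Ga)-\dim\Hom(\cG_k,\Ga)$. By
Theorem~\ref{thm:field},
\begin{equation}\label{eq:count}
  \dim(O\otimes_Rk)=r+g\le n-\dim W.
\end{equation}

We claim that $\fc$ is generated by at most $\dim W$ elements. By the
Artin--Rees lemma, choose $N\ge2$ with $\fc\cap\fq^N\subset\fq\fc$. Then
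\[
  Q_1=Q/(\fq\fc+\fq^N)\To Q_0=Q/(\fc+\fq^N)
\]
is a small extension with kernel $\fa=\fc/\fq\fc$. The map $\Spec Q_0\to U$
defines a class $\chi\in\Ext^1_{Q_0}(\cG,\Gm)$. Let
$o\in\Ext^2_k(\cG_k,\Ga)\otimes\fa$ be the obstruction to lifting it to $Q_1$.
By Proposition~\ref{prop:theta}, $(\theta^+\otimes1)(o)=\partial\theta(\chi)=0$.
Thus $o\in W\otimes\fa$.

Suppose that $\dim\fa>\dim W$. Then some nonzero linear form $\lambda$ on
$\fa$ kills $o$, so $\chi$ lifts to $Q_\lambda=Q_1/\Ker\lambda$. As
$U\to\cX$ is smooth, $O\to Q_0$ lifts to an $R$-algebra map $O\to Q_\lambda$.
The composite $Q\to O\to Q_\lambda$ differs from the projection
$Q\to Q_\lambda$ by an $R$-derivation $Q\to k$. Such a derivation vanishes on
$\fq^2+\fm_RQ$, and hence on $\fc$. So the projection kills $\fc$. This
contradicts $\lambda\neq0$ and proves the claim.

By \eqref{eq:count}, a minimal set of generators of $\fc$ maps to a regular
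sequence in $k[[x_1,\dots,x_n]]$. The local flatness criterion shows that $O$
is flat over $R$.
\end{proof}

\subsection{Properness}

\begin{lemma}\label{lem:separated}
The diagonal of $\cX$ is finite.
\end{lemma}

\begin{proof}
It is affine and of finite type by Theorem~\ref{thm:brochard}, so we check the
valuative criterion. Let $R$ be a discrete valuation ring over $S$, with
uniformizer $\pi$ and fraction field $K$. Let $L$ be a multiplicative line
bundle on $\cG_R$, with a multiplicative trivialization $s$ over $K$. We must
extend $s$ over $R$.

The module $\Gamma(\cG_R,L)$ is finite and free. So $s=\pi^nf$, where $f$ is a
section over $R$ that is nonzero on the special fibre. If $m$ is the group
law, multiplicativity reads $m^*f=\pi^n(f\boxtimes f)$. Both $m^*f$ and
$f\boxtimes f$ are nonzero on the special fibre of $\cG_R\times_R\cG_R$. Hence
$n=0$. The same applies to $s^{-1}$, so $s$ extends to a trivialization. The
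extension is multiplicative by flatness.
\end{proof}

\begin{lemma}\label{lem:rigidity}
Let $f\colon\cG\to\cY$ be a homomorphism to an algebraic group stack of finite
type with finite diagonal.
\begin{enumerate}
\item If $S$ is local and $f$ is an isomorphism on the geometric closed fibre,
then the kernel of $f$ is trivial.
\item If $f$ is an isomorphism on all geometric fibres, it is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $\cK$ is finite over $\cG$, so it is proper with finite diagonal.
In (i), its zero section $e$ is finite and is an isomorphism on the closed
fibre. By properness and Nakayama's lemma, $\cO_\cK\to e_*\cO_S$ is
surjective. Since $e_*\cO_S$ is flat over $S$, the kernel of this map vanishes
on the closed fibre, and hence everywhere. This proves (i).

In (ii), it follows that $f$ is a proper monomorphism, hence a closed
immersion. As $\cG$ is flat, the ideal of this immersion restricts to zero on
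each fibre. It is therefore zero.
\end{proof}

By Lemma~\ref{lem:separated} and \cite[Theorem~2.7]{EHKV}, there is a finite
surjection $Z\to\cX$ from a scheme. The scheme $Z$ is separated and of finite
type, and $\cX$ is proper if and only if $Z$ is. So properness of $\cX$ can be
tested on complete discrete valuation rings, and extensions of these rings
are allowed in the valuative criterion.

\begin{proposition}\label{prop:proper-flat}
If $\beta_\cG=0$, then $\cX$ is proper over $S$.
\end{proposition}

\begin{proof}
We may assume that $S$ is the spectrum of a complete discrete valuation ring
with fraction field $K$. The special fibre of $Z$ is proper, by
Theorem~\ref{thm:brochard}. Hence $Z=Z'\sqcup Z''$, where $Z'$ is proper and
$Z''$ has empty special fibre \cite[5.5.1]{EGA3}. Let $\cX'$ and $\cX''$ be
the images of $Z'$ and $Z''$, which are closed in $\cX$.

A morphism from a proper $S$-stack to $\cX$ cannot meet $\cX''$, because the
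inverse image would be closed with empty special fibre. Applied to $Z'$, this
shows that $\cX'$ is open and closed. It is therefore proper, and it is flat
by Proposition~\ref{prop:flat}. Applied to the zero section and to the
difference map on $\cX'\times_S\cX'$, it shows that $\cX'$ is a subgroup.

By Theorem~\ref{thm:brochard} and Lemma~\ref{lem:separated}, $\DD(\cX')$ is
algebraic and of finite type, with finite diagonal. Consider
\[
  f\colon\cG\xrightarrow{\ e_\cG\ }\DD(\cX)\To\DD(\cX').
\]
The map $e_\cG$ is an isomorphism on both geometric fibres, by
Theorem~\ref{thm:field}. Since $\cX'$ contains the special fibre of $\cX$,
Lemma~\ref{lem:rigidity}(i) shows that $f$ has trivial kernel. Over $\bar K$,
however, this kernel is $\DD(C)=\BB C^{\mathrm D}$, where $C$ is the finite
constant group $\cX_{\bar K}/\cX'_{\bar K}$. Hence $C=0$ and $\cX=\cX'$.
\end{proof}

The hypothesis on $\beta_\cG$ can now be removed.

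\begin{proposition}\label{prop:proper}
The stack $\cX$ is always proper over $S$.
\end{proposition}

\begin{proof}
Let $S$ be the spectrum of a discrete valuation ring with fraction field $K$,
and let $\chi\in\cX(K)$. It induces a character of $H_K$, where
$H=\HH^{-1}(\cG)$. The schematic closure $H'\subset H$ of the kernel of this
character is a finite flat subgroup.

Let $\cG'$ be the quotient of $\cG$ by $\BB H'$. This is the rigidification
along $H'$, so it is algebraic and $\cG\to\cG'$ is a gerbe
\cite[Theorem~A.1]{AOV}. Its isomorphism sheaves are locally quotients of
finite schemes by free actions of $H'$. Hence $\cG'$ is proper and flat, with
finite diagonal.

The homomorphism $\chi$ descends to $\chi'\colon\cG'_K\to\BB\Gm$, which embeds
$H_K/H'_K$ in $\Gm$. So $\HH^1(\ell_{\BB\Gm})\to\HH^1(\ell_{\cG'_K})$ is
surjective. Since $n_{\BB\Gm}=0$, naturality gives $\beta_{\cG'_K}=0$. Then
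$\fb_{\cG'}=0$, because the base is integral. By
Proposition~\ref{prop:proper-flat}, $\chi'$ extends over an extension of the
valuation ring. Its pullback to $\cG$ extends $\chi$.
\end{proof}

\section{The global duality theorem}\label{sec:global}

We first prove that the conditions in Theorem~\ref{thm:main}(iii) are
necessary.

\begin{proposition}\label{prop:necessary}
Let $\cG$ be proper, flat, and finitely presented over $S$, and put
$H=\HH^{-1}(\cG)$. If $e_\cG$ is injective on $H$, then $\cG$ has finite
diagonal and $\beta_\cG=0$.
\end{proposition}

\begin{proof}
The map in question is $H\to\sHom(\DD(\cG),\Gm)$, $h\mapsto(\chi\mapsto\chi(h))$.
An abelian subvariety of a geometric fibre of $H$ has no nontrivial characters
over any base, so it lies in the kernel. Thus the proper group $H$ has finite
fibres. The diagonal of $\cG$ is then proper and quasi-finite, hence finite.

Now let $S=\Spec R$. Choose a smooth surjection $\Spec B\to\DD(\cG)$,
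corresponding to $\chi\colon\cG_B\to\BB\Gm$. Let $v\in\omega_H\otimes B$ be
the pullback of the invariant differential of $\Gm$ along $\chi|_{H_B}$.
Naturality gives $\beta_{\cG_B}(v)=0$. With the notation of
\eqref{eq:matrix}, let $\varphi\colon\omega_H\to E^{-1}$ be $\beta_\cG$
followed by the inclusion. Then $(\varphi\otimes1)(v)=0$ in $E^{-1}\otimes B$.

The linear map $\varphi$ defines a point $h$ of $H$ over the trivial
square-zero extension $R\oplus E^{-1}$, and
\[
  \chi(h)=1+(\varphi\otimes1)(v)=1.
\]
So the character $e_\cG(h)$ of $\DD(\cG)_{R\oplus E^{-1}}$ is trivial on a
smooth cover, and is therefore trivial. By hypothesis $h=0$. Hence
$\varphi=0$ and $\beta_\cG=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of
Theorem~\ref{thm:locus}\textup{(i), (ii)}]
In Theorem~\ref{thm:main}, (i) clearly implies (ii), and (ii) implies (iii)
by Proposition~\ref{prop:necessary}.

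Assume that $\cG$ has finite diagonal. The remaining assertions are local, so
let $S=\Spec R$. By \cite[Appendix~B]{Rydh}, applied as in \cite[\S6]{DN},
$\cG$ descends to a proper flat group stack $\cG_0$ with finite diagonal over
a finitely generated subring $R_0\subset R$. If $\beta_\cG=0$, then
$\fb_{\cG_0}R=0$, and so $\fb_{\cG_0}=0$. We may therefore assume that $R$ is
noetherian. Theorem~\ref{thm:locus}(i) is now Theorem~\ref{thm:brochard},
Lemma~\ref{lem:separated}, and Proposition~\ref{prop:proper}.

Suppose also that $\beta_\cG=0$. Then $\DD(\cG)$ is flat by
Proposition~\ref{prop:flat}. Hence $\DD\DD(\cG)$ is algebraic and of finite
type, with finite diagonal. Theorem~\ref{thm:field} and
Lemma~\ref{lem:rigidity}(ii) show that $e_\cG$ is an isomorphism. Since
$\DD(e_\cG)\circ e_{\DD(\cG)}$ is isomorphic to the identity, $\DD(\cG)$ is
dualizable as well. This proves Theorem~\ref{thm:main}. Together with
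Lemma~\ref{lem:ideal}, it gives Theorem~\ref{thm:locus}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
In the first case $n_\cG=0$, and in the second $\omega_H=0$. In the third,
the ideal $\fb_\cG$ vanishes on a schematically dense open subscheme, so it is
zero.
\end{proof}

When $H$ is finite and flat, \eqref{eq:canonical} has a connecting map
$o_\cG\colon H^{\mathrm D}\to\sExt^2(P,\Gm)$. This is the obstruction
considered in \cite{Brochard,DN}. It vanishes exactly when
$\DD(\cG)\to H^{\mathrm D}$ is an epimorphism.

\begin{corollary}\label{cor:flat-inertia}
Let $\cG$ be proper, flat, and finitely presented, with finite flat inertia.
Then $\cG$ is dualizable if and only if $o_\cG=0$.
\end{corollary}

\begin{proof}
The stack $\cG$ is a gerbe over the proper flat finitely presented algebraic
space $P$, which is dualizable by Corollary~\ref{cor:cases}. If $o_\cG=0$,
Lemma~\ref{lem:extension} applies. Conversely, let $\cG$ be dualizable. Then
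$\DD(\cG)$ is flat, and $\DD(\cG)\to H^{\mathrm D}$ is faithfully flat on
geometric fibres by Theorem~\ref{thm:field}(i). The fibrewise flatness
criterion makes it an fppf cover.
\end{proof}

\section{The second Ext sheaf of a finite group scheme}\label{sec:ext2}

\subsection{An invariant of symmetry constraints}

Let $B$ be an $R$-algebra that is projective as a module. Write $\sigma$ for
the interchange of factors on $B\otimes B$, and $a\cdot b$ for the class of
$a\otimes b$ in the quotient $\Sym^2B$. Let $\mu$ denote multiplication to $B$
on either module, and put $\Tr(a\cdot b)=a\otimes b+b\otimes a$. Symmetric
tensors act on $\Sym^2B$, and $\Tr$ is linear for this action. For
$c=\sum_ia_i\otimes b_i$, define
\[
  \nu(c)=\sum_{i<j}\bigl((a_ib_j)\cdot(a_jb_i)-(a_ib_i)\cdot(a_jb_j)\bigr)
  \in\Sym^2B.
\]
This depends only on $c$. Indeed, it is a linear function of the tensor
$\sum_{i<j}(a_i\wedge a_j)\otimes(b_i\wedge b_j)$ of $2\times2$ minors of $c$.
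We have
\begin{gather}
  \Tr\nu(c)=c\,\sigma(c)-\mu(c)\otimes\mu(c),\qquad\mu\nu(c)=0,\qquad
  \nu(\sigma c)=\nu(c),\label{eq:nu1}\\
  \nu(cc')=c'\sigma(c')\,\nu(c)+\bigl(\mu(c)\otimes\mu(c)\bigr)\,\nu(c').
  \label{eq:nu2}
\end{gather}
The identities \eqref{eq:nu1} follow by expanding the definition. It suffices
to check \eqref{eq:nu2} when $R=\ZZ$ and $B$ is a polynomial ring. There $\Tr$
is injective, and the formula follows from \eqref{eq:nu1}.

Thus $\nu$ is a homomorphism from the group
$\{c: c\,\sigma(c)=1,\ \mu(c)=1\}$ to $\Ker\Tr\cap\Ker\mu$. It kills every
$c=h/\sigma(h)$, as one sees by taking $c'=\sigma(h)$ in \eqref{eq:nu2}.

Now let $B=\cO(F)$, for $F$ a finite locally free group scheme. Let $Y_F(R)$
be the group of $z\in\Sym^2B$ such that
\[
  \Tr z=0,\qquad\mu z=0,\qquad m^*z=p_1^*z+p_2^*z\ \text{ in }\Sym^2(B\otimes B).
\]
Define $Y_F$ on $R$-algebras by base change. By \eqref{eq:symmetry}, the rule
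$(\alpha,c)\mapsto\nu(c)$ defines a homomorphism, natural in $F$,
\begin{equation}\label{eq:nu}
  \nu\colon\sExt^2(F,\Gm)\To Y_F.
\end{equation}
The third condition holds on the image because $\sExt^2(-,\Gm)$ is an additive
functor.

\begin{lemma}\label{lem:Y}
There is a natural isomorphism $Y_F\simeq\Spec\Sym M_F$.
\end{lemma}

\begin{proof}
In a local basis $(e_i)$ of $B$, the kernel of $\Tr$ consists of the sums
$\sum t_i\,e_i\cdot e_i$ with $2t_i=0$. So it is
$\cO(F_0^{(2)})\otimes_{R/2}{}_2R$, and $\mu$ acts on it as pullback by the
relative Frobenius $F_0\to F_0^{(2)}$. The third condition selects the
primitive elements. By Cartier duality these form the group
$\Hom(\operatorname{Frob}^*\omega_{F_0^{\mathrm D}},{}_2R)$, and Frobenius
acts on them by composition with $V^*$. Hence $Y_F(R)=\Hom_R(M_F,R)$. The same
holds after any base change.
\end{proof}

\begin{lemma}\label{lem:closed}
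The map \eqref{eq:nu} is a surjective closed immersion.
\end{lemma}

\begin{proof}
If $a\colon F\to\alpha_2$ is a homomorphism in characteristic $2$, regarded as
a function on $F$, then
\begin{equation}\label{eq:nu-eps}
  \nu(a^*\varepsilon_t)=\nu(1+t\,a\otimes a)=t\,a\cdot a.
\end{equation}
By Lemmas~\ref{lem:cochains} and~\ref{lem:detection}, it follows that $\nu$ is
injective on geometric points and on the Lie algebras of the geometric fibres.
Its kernel is thus an unramified group space with trivial geometric fibres.
The zero section of this kernel is an open immersion and is surjective, so the
kernel is trivial.

Next let $R$ be a valuation ring and $z\in Y_F(R)$. If $2\neq0$ in $R$, then
$z=0$. Otherwise, after extending $R$, we can take square roots of the
coefficients $t_i$ and write $z=a\cdot a$ with $a\in B$. The condition
$\mu z=0$ says that $a^2=0$. Since $R$ is a domain, the third condition says
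that $a$ is primitive. So $z=\nu(a^*\varepsilon_1)$ by \eqref{eq:nu-eps}.

Hence $\nu$ is a surjective monomorphism of finite type that satisfies the
valuative criterion. A proper monomorphism is a closed immersion.
\end{proof}

\subsection{Reduction to a universal family}

Let $A_k$ be an abelian variety of dimension $g$ over an algebraically closed
field $k$ of characteristic $2$. Its universal formal deformation $A$ lives
over a power series ring $O$ in $g^2$ variables over $W(k)$ \cite{Oort}. For
$N\ge1$, its $N$-torsion is a finite flat group scheme $A[N]$ over $O$.

\begin{lemma}\label{lem:reduced}
If $N$ is even, then $Y_{A[N]}$ is reduced.
\end{lemma}

\begin{proof}
Put $O_0=O/2$ and $M=M_{A[N]}$. Over $O_0$ we have
$\omega_{A^\vee[N]}=\omega_{A^\vee}$. So $M$ is the cokernel of the transpose
of the Hasse--Witt map, which is the composite
\[
  h\colon\operatorname{Frob}^*H^1(A,\cO)\hookrightarrow H^1_{\mathrm{dR}}(A)
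  \twoheadrightarrow H^1(A,\cO).
\]
The first arrow is horizontal for the Gauss--Manin connection
\cite[\S2.3]{Katz}. The derivative of the second is the Kodaira--Spencer map,
which identifies the tangent space of $O_0$ with
$\Hom(\omega_{A_k},H^1(A_k,\cO))$. At the closed point, $\Ker h$ is a subspace
of $\omega_{A_k}$. Therefore the derivative of $h$ maps the tangent space onto
$\Hom(\Ker h,\Coker h)$.

After removing an invertible block, we conclude that $M$ is the cokernel of a
square matrix $(x_{ij})$, of size $r$ say, whose entries are part of a regular
system of parameters of $O_0$. So $\Sym_{O_0}M$ is obtained by a regular base
change from
\[
  k[x_{ij},z_j]\big/\Bigl(\sum\nolimits_jx_{ij}z_j:1\le i\le r\Bigr).
\]
These equations define a smooth scheme of codimension $r$ where $z\neq0$. The
locus $z=0$ also has codimension $r$, and the scheme is smooth along it where
$\det(x_{ij})\neq0$. The ring is thus a generically reduced complete
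intersection, and so is reduced. Hence $\Sym_{O_0}M$ is reduced. Finally,
$\Sym_OM$ embeds in $O\times\Sym_{O_0}M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext2}]
We show that the closed immersion \eqref{eq:nu} is an isomorphism. We may
assume that the base is affine and noetherian. It is then enough to prove that
$\nu$ is surjective on points with values in an Artinian local ring $R$ with
algebraically closed residue field. We may assume that the residue
characteristic is $2$, since otherwise $M_F=0$.

By Raynaud's theorem \cite[Th\'eor\`eme~3.1.1]{BBM}, $F^{\mathrm D}$ embeds in
an abelian scheme over $R$. Dualizing gives an exact sequence
\[
  0\To F'\To A[N]\To F\To0,
\]
with $A$ an abelian scheme and $N$ even. The scheme $A$ is a pullback of a
universal deformation. So Lemmas~\ref{lem:closed} and~\ref{lem:reduced} show
that $\nu$ is an isomorphism for $A[N]$.

Given $z\in Y_F(R)$, write its pullback to $A[N]$ as $\nu(\xi)$. The
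restriction of $\xi$ to $F'$ is killed by $\nu$, so it is zero. Hence $\xi$
comes from a class $\xi'\in\Ext^2_R(F,\Gm)$. Since $\cO(F)\to\cO(A[N])$ is a
split injection of modules, $Y_F\to Y_{A[N]}$ is injective, and
$\nu(\xi')=z$. Lemma~\ref{lem:Y} completes the proof.
\end{proof}

\section{Examples and final remarks}\label{sec:examples}

\begin{example}\label{ex:family}
Let $F$ be the $2$-torsion of the elliptic curve $y^2+y=x^3$ over $\ZZ[1/3]$.
The curve is supersingular at $2$, so there is an epimorphism
$F_{\mathbf F_2}\to\alpha_2$. Lift it to a function $a\in\cO(F)$. Let $R$ be a
$\ZZ[1/3]$-algebra and let $t\in R$ satisfy $2t=0$. Then $ta^2=0$ and $ta$ is
additive, so
\[
  c(x,y)=1+t\,a(x)a(y)
\]
is an alternating bicharacter of $F_R$ with values in $\mu_2$. The cocycle
$(1,c)$ defines a group stack $\cG_t$. It is the stack $F_R\times\BB\mu_2$,
with commutativity constraint twisted by $c$.

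The map $o_{\cG_t}\colon\ZZ/2\to\sExt^2(F_R,\Gm)$ sends $1$ to the class of
$(1,c)$. Its invariant is $\nu(c)=t\,a\cdot a$, which vanishes over an
$R$-scheme $T$ exactly when $t$ does. By Lemma~\ref{lem:closed} and
Corollary~\ref{cor:flat-inertia},
\[
  \fb_{\cG_t}=(t).
\]

For $R=\mathbf F_2[t]$, the part of $\DD(\cG_t)$ above $1\in\ZZ/2$ is open and
nonempty, and it lies over $t=0$. So the dual is not flat. Thus flatness
cannot be added to Theorem~\ref{thm:locus}(i).
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:locus}\textup{(iii)}]
The obstruction of a product is the direct sum of the obstructions of its
factors. Hence the ideal $(t_1,\dots,t_n)$ is attached to
$\cG_{t_1}\times\dots\times\cG_{t_n}$.
\end{proof}

\begin{remark}
The two conditions in Theorem~\ref{thm:main}(iii) are independent. The stack
$\cG_1$ over $\mathbf F_2$ has finite diagonal and nonzero obstruction. For a
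nonzero abelian variety $A$, the stack $\BB A$ is proper and smooth, so its
obstruction is zero, but $\DD(\BB A)=0$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:ext2} concerns finite group schemes only. We have not
computed $\sExt^2(P,\Gm)$ for a general proper flat $P$ over a general base,
and Theorem~\ref{thm:main} does not require it.
\end{remark}

\end{document}
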